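# A short proof that $k$-th binding number at least 1 forces a $k$-factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lavrov, Ma, Vandenbussche and van der Holst proved that, for $k\ge 2$ and $kn$ even, every $n$-vertex graph whose $k$-th binding number is at least 1 has a $k$-factor. We prove this by a short direct count that verifies the classical Belck–Tutte inequality. The proof uses no induction and no extremal choice, and it treats even and odd $k$ together.

## 1. Introduction

Let $G$ be a finite simple graph with vertex set $V$ and $n=|V|$. A *$k$-factor* of $G$ is a $k$-regular spanning subgraph. For $X\subseteq V$, let $d_X(v)$ be the number of neighbours of $v$ in $X$, and put
$$\Lambda^k(X)=\{v\in V: d_X(v)\ge k\}.$$
The *$k$-th binding number* of $G$ is
$$\beta^k(G)=\min\left\{\frac{|\Lambda^k(X)|}{|X|} : X\subseteq V,\ |X|\ge k,\ \Lambda^k(X)\ne V\right\},$$
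with $\beta^k(G)=0$ if $n<k$. It was introduced in [3]. For $k=1$ it is Woodall's binding number [7].

**Theorem 1** (Chen, Lavrov, Ma, Vandenbussche and van der Holst [3, Theorem 1.1]). *Let $k\ge2$, and let $G$ be a graph on $n$ vertices with $kn$ even. If $\beta^k(G)\ge1$, then $G$ has a $k$-factor. For every $k\ge 2$, the bound $1$ is best possible.*

### Previous proofs

Barát, Grzesik, Jung, Nagy and Pálvölgyi [1, Theorem 3.4] proved the existence statement for $k=2$, by checking Belck's criterion for 2-factors. For general $k$, there are two proofs in [3].

* The first [3, §§3.1 and 4] is an induction on $k$, split by the parity of $n$. It uses the theorem of [1] and a theorem on $k-1$ disjoint perfect matchings. Its core is a lemma saying that deleting the edges of a subgraph of maximum degree at most $k-2$ leaves $\beta^2\ge1$. The matching theorem and the lemma each need a further induction.
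* The second [3, §§5 and 6] takes a doubly extremal violation of Tutte's condition, called a *maxmin barrier*. It proves a parity lemma and four structural properties of maxmin barriers. It then treats even and odd $k$ separately, with subcases in each.

I know of no other proof. The later paper of Fan and Liu [4] quotes the theorem and studies different, extremal questions about $\beta^k$.

### What is new

The contribution of this note is a simpler proof of Theorem 1 at full strength. Its only external input is the general criterion for $k$-factors, stated below. The second proof in [3] starts from the same criterion, and the first relies on its cases $k=1,2$.

For disjoint $S,T\subseteq V$, call a component $C$ of $G-(S\cup T)$ *odd* if $k|C|+\sum_{v\in C}d_T(v)$ is odd. Let $q(S,T)$ be the number of odd components.

**The $k$-factor theorem** (Belck [2], Tutte [5, 6]). *Let $k$ be a positive integer. A graph $G$ has a $k$-factor if and only if, for all disjoint $S,T\subseteq V$,*
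$$k|S|+\sum_{v\notin S}d_T(v)\ \ge\ k|T|+q(S,T). \tag{$*$}$$

The sum is often written $\sum_{t\in T}d_{G-S}(t)$. Both expressions count the ordered adjacent pairs $(t,v)$ with $t\in T$ and $v\notin S$.

The new step is a dichotomy that lets each odd component pay for its own contribution to $(*)$. If the component has a vertex with $d_T(v)\notin\{0,k\}$, that vertex supplies a spare unit to the sum. Otherwise, parity forces a vertex with $d_T(v)=0$, and this vertex can be added to $T$ without enlarging $\Lambda^k(T)$ outside $S$. This holds for every pair $(S,T)$ and every $k\ge2$, so no structure theory of barriers is needed.

The other ingredients have precedents. The plan of checking the criterion directly, with small $T$ treated separately, is that of [1] for $k=2$. Enlarging $T$ by one vertex per component appears in [3, Claim 6.1], for the odd components of a maxmin barrier that send no edge to $T$. The estimate for small $T$ is adapted from [3, §6], and the sharpness example is from [3, §4]. Everything we use from these arguments is proved below.

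## 2. Existence of the factor

The hypothesis $\beta^k(G)\ge1$ gives $n\ge k$ and
$$|\Lambda^k(X)|\ge|X|\quad\text{whenever } |X|\ge k, \tag{1}$$
the inequality being trivial when $\Lambda^k(X)=V$. Fix disjoint $S,T\subseteq V$ and write $q=q(S,T)$. We verify $(*)$.

**Case 1: $|T|\ge k$.** Put
$$L=\{v\notin S: d_T(v)\ge k\},\qquad M=\{v\notin S: d_T(v)\notin\{0,k\}\}.$$
A vertex of $L$ has $d_T(v)\ge k$, a vertex of $M$ has $d_T(v)\ge1$, and a vertex of both has $d_T(v)\ge k+1$. Hence
$$\sum_{v\notin S}d_T(v)\ge k|L|+|M|. \tag{2}$$

An odd component $C$ disjoint from $M$ contains a vertex with $d_T(v)=0$, since otherwise $k|C|+\sum_{v\in C}d_T(v)=2k|C|$ would be even. Let $R$ consist of one such vertex from each odd component disjoint from $M$. Every other odd component meets $M$, so $|R|+|M|\ge q$.

We claim that $\Lambda^k(T\cup R)\subseteq S\cup L$. Let $v\notin S\cup L$, so that $d_T(v)<k$.

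* If $v$ has no neighbour in $R$, then $d_{T\cup R}(v)=d_T(v)<k$.
* If $v$ has a neighbour $r\in R$, then $v\notin T$ because $d_T(r)=0$. So $v$ lies in the component of $r$. That component avoids $M$ and meets $R$ only in $r$. Hence $d_T(v)=0$ and $d_{T\cup R}(v)=1<k$.

This proves the claim, and (1) now gives $|S|+|L|\ge|T|+|R|$. By (2),
$$k|S|+\sum_{v\notin S}d_T(v)\ \ge\ k(|S|+|L|)+|M|\ \ge\ k(|T|+|R|)+|M|\ \ge\ k|T|+q.$$

**Case 2: $|T|<k$.** Extending a set to size $k$ and applying (1) shows that
$$\text{every set of at most $k$ vertices has at least $k$ common neighbours.} \tag{3}$$
Thus every vertex has a neighbour, and has $k$ further neighbours in common with that neighbour. So all degrees are at least $k+1$. Since $k\ge 1+d_T(v)$ for each $v\in S$, we get
$$k|S|+\sum_{v\notin S}d_T(v)\ \ge\ |S|+\sum_{v\in V}d_T(v)\ =\ |S|+\sum_{t\in T}\deg t\ \ge\ k|T|+|S\cup T|.$$

It remains to check that $|S\cup T|\ge q$, and we may assume $q\ge1$.

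* If $q=1$, then $S\cup T\neq\emptyset$, because $G$ is connected by (3) and $kn$ is even.
* If $q\ge2$, pick one vertex from each odd component. At least $q$ vertices are adjacent to two or more of the picked vertices, by (1) if $q\ge k$ and by (3) if $q<k$. All such vertices lie in $S\cup T$.

So $(*)$ holds in both cases, and $G$ has a $k$-factor. ∎

## 3. Sharpness

For $m\ge2k$, let $G_m$ consist of a clique $K$ of size $m$, an independent set $I$ of size $m+2$, and all edges between them. Its order is even. It has no $k$-factor, since such a factor would have $k(m+2)$ edges leaving $I$, while $K$ can receive only $km$.

Let $|X|\ge k$ and $\Lambda^k(X)\ne V$.

* If $|X|=k$, then $\Lambda^k(X)\supseteq K\setminus X$, so $|\Lambda^k(X)|\ge m-k\ge|X|$.
* If $|X|>k$, then $\Lambda^k(X)\supseteq K$. Some vertex of $I$ must therefore lie outside $\Lambda^k(X)$. This forces $|X\cap K|\le k-1$, and so $|X|\le m+k+1$.

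Hence $\beta^k(G_m)\ge m/(m+k+1)$, which tends to $1$ as $m\to\infty$. No constant smaller than $1$ suffices, and Theorem 1 is proved. ∎
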